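\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sB}{\mathsf B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{Thin elastic plates with general supports.\\ Sharp Korn inequalities and the polarization of the clamped set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

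\begin{abstract}
A plate of thickness $h\ll1$ clamped over a compact part $\Theta$ of its surface is studied. If $\Theta$ has nondegenerate capacity at the single scale $h$, the best constant in the weighted anisotropic Korn inequality is determined for every weight, up to factors independent of $h$, of the weight, and of the number, shape and position of the support areas. Without weights, its inverse square is comparable with a series of Wiener's type. Arbitrary compact subsets of one base are covered by adding one scalar quantity. For a plate with a traction-free edge and $J\ge2$ supports of diameter of order $h$, the factor $|\ln h|$ of Buttazzo, Cardone and Nazarov is reduced to $|\ln h|^{1/2}$, and the exact coefficient is computed.
\end{abstract}

\section{Introduction}

\subsection{A plate with a general support}

Let $\omega\subset\RR^2$ be a bounded Lipschitz domain and $I_h=(-h/2,h/2)$, where $0<h\le h_0$ and $h_0\le1/2$ is small. Points of the plate $\Omega_h=\omega\times I_h$ are written as $x=(y,z)$. Its lower base is $\Sigma_h^-=\overline\omega\times\{-h/2\}$ and its lateral side is $\upsilon_h=\partial\omega\times\overline{I_h}$. The plate is clamped over a nonempty compact set $\Theta\subset\partial\Omega_h$, which may depend on $h$ in any way. We denote by $E\subset\overline\omega$ the projection of $\Theta$ and put
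\[
\delta(y)=h+\dist(y,E).
\]
The norm in $L^2(G)$ is $\|\cdot\|_G$, and
\[
N(\varphi;G)^2=\|\nabla\varphi\|_G^2+h^{-2}\|\varphi\|_G^2 .
\]
The symbol $G$ is omitted if $G=\Omega_h$. Functions of $y$ are also regarded as functions in $\Omega_h$.

Fix $\kappa>0$. We call a point $x\in\Theta$ \emph{thick} if
\begin{equation}\label{thick}
N(\varphi)^2\ge\kappa h\quad\text{for all Lipschitz $\varphi$ with $\varphi\ge1$ on }\{x'\in\Theta:|x'-x|\le h\}.
\end{equation}
The support is \emph{thick} if all its points are. By the trace inequality $\|\varphi\|^2_{\partial\Omega_h}\le chN(\varphi)^2$, it suffices that the set in \eqref{thick} have area at least $c\kappa h^2$. Thus, with a suitable fixed $\kappa$, the lateral side, discs of radius at least a fixed multiple of $h$ on either base, and all finite unions of these are thick.

\subsection{Formulation of the problem; the weighted norms}

Let $H^1_0(G;S)$ be the closure in $H^1(G)$ of the Lipschitz functions vanishing on $S$. For discs and for the lateral side this is the usual space defined by traces. We assume that $1\notin H^1_0(\Omega_h;\Theta)$, since otherwise no Korn inequality can hold. For thick supports this is automatic.

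For a displacement $u=(u',u_3)$ and bounded measurable weights $\rho(y),\sigma(y)\ge0$, set
\begin{equation}\label{norm}
|||u|||^2=\int_{\Omega_h}\Big[|\nabla_yu'|^2+|\partial_zu_3|^2+\rho\big(|u'|^2+h^2|\partial_zu'|^2+h^2|\nabla_yu_3|^2\big)+h^2\sigma|u_3|^2\Big]dx .
\end{equation}
Our object is the least constant $K$ in the inequality
\begin{equation}\label{korn}
|||u|||\le K\|\eps(u)\|,\qquad u\in H^1_0(\Omega_h;\Theta)^3,
\end{equation}
where $\eps(u)=(\nabla u+\nabla u^\top)/2$ and matrices carry the Euclidean norm.

Constants denoted by $c$, and those hidden in the two-sided relation $\asymp$, depend only on $\omega$, $\kappa$ and parameters declared fixed. We write $\BB(y,s)$ for a disc, $\varphi_G$ for the mean value over $G$, and $y^\perp=(-y_2,y_1)$.

\subsection{Known inequalities and new results}

For $\Theta=\upsilon_h$ and $\rho=\sigma=1$, the bound $K\le c$ goes back to Shoikhet \cite{Sh}. Weighted versions are due to Nazarov; see the survey \cite{N}. The work closest to ours is that of Buttazzo, Cardone and Nazarov \cite{BCN}, whose inequalities are applied in \cite{BCN2}. For fixed points $y^1,\dots,y^J\in\omega$ and $r_j=|y-y^j|$ they use the weights
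\begin{equation}\label{S}
\mathbf S_{hq}=\max_j\,(h^2+r_j^2)^{-q/2}\big(1+|\ln(h^2+r_j^2)|\big)^{-1}
\end{equation}
and prove two results.
\begin{itemize}
\item If $\Theta$ consists of $\upsilon_h$ and one area of size $h$, then $K\le c$ for $\rho=s_h^{-2}\mathbf S_{h1}^2$ and $\sigma=s_h^{-4}\mathbf S_{h2}^2$, where $s_h=h+\dist(y,\partial\omega)$ \cite[Theorem 2]{BCN}.
\item If $\Theta$ consists of $J\ge2$ discs of size $h$, then $K\le c|\ln h|$ for $\rho=\mathbf S_{h1}^2$ and $\sigma=\mathbf S_{h2}^2$ \cite[Theorem 4]{BCN}. The test field in \cite[Remark 5]{BCN} gives only $K\ge c|\ln h|^{1/2}$.
\end{itemize}
In other directions, \cite{AMR} gives upper bounds for Korn constants under linear constraints in a fixed domain, and \cite{HR} treats thin domains without Dirichlet conditions, with nonnegative powers of a distance as weights.

We determine $K$ without prescribing the support or the weight. Theorem \ref{main} states that, for every thick support, every $\rho$ and every $\sigma\le c\rho\delta^{-2}$,
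\[
K^2\asymp h^2\|\rho\|_\infty+\sH+\sR .
\]
Here $\sH$ is a scalar Hardy constant, given by Maz'ya's capacity criterion, and $\sR$ is computed from two harmonic functions. Both depend only on $\rho$ and the plane set $E$. For $\rho=\sigma=1$ the formula becomes
\begin{equation}\label{wiener0}
K^{-2}\asymp\inf_{m\in\RR^2}\sum_{k\in\mathbb Z}\frac{4^k}{\ln\big(2^{k+2}/c_{\log}(E\cap A_k(m))\big)},
\end{equation}
where $A_k(m)=\{2^{k-1}\le|y-m|\le2^k\}$ and $c_{\log}$ is the logarithmic capacity (the transfinite diameter).

In the setting of \cite[Theorem 4]{BCN} it follows that $K\asymp|\ln h|^{1/2}$, and Theorem \ref{limit} gives the limit of $K^2/|\ln h|$. For $J$ evenly spread discs and unit weights, $K^2\asymp1+|\ln h|/J$. Hence the number of supports of size $h$ needed for a uniform inequality is exactly of order $|\ln h|$.

Theorem \ref{base} removes the thickness assumption on one base. A scalar bending constant $\sB$ then enters. We evaluate its contribution for discs of any radius below $h$, but we do not have a capacity formula for it in general. Remark \ref{both} shows that the theorem is false if thickness is dropped on both bases.

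\subsection{Architecture of the paper}

Section \ref{s2} begins with the scalar inequalities and a decomposition of displacements. These give the two-sided estimates of $K$, which are then evaluated for families of discs. Section \ref{s3} uses fundamental solutions to compute the exact coefficient of the logarithm.

\section{Two-sided weighted inequalities of Korn's type}\label{s2}

\subsection{Scalar inequalities of Hardy's type and the polarization}

We first recall three standard facts. Functions in $\omega$ extend to $\RR^2$ with control of $\|\nabla\varphi\|_{\RR^2}$ by $c\|\nabla\varphi\|_\omega$, preserving the Lipschitz property, or with control of $\|\nabla^2\varphi\|_{\RR^2}$ by $c\|\nabla^2\varphi\|_\omega$. For this one applies Stein's operator \cite{St} after subtracting a constant or an affine function. Next,
\begin{equation}\label{mean}
|\varphi_{\BB(y,s)}-\varphi_{\BB(y,t)}|^2\le c\ln(2t/s)\,\|\nabla\varphi\|^2_{\BB(y,t)},\qquad0<s\le t.
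\end{equation}
By the Poincar\'e inequality, the second mean may be taken over any subset of $\BB(y,t)$ of comparable area. Finally, the one-dimensional Hardy inequalities \cite[Section 2.1]{BCN} give, for $r=|y-y^0|$ and uniformly in $y^0\in\omega$,
\begin{equation}\label{hardy}
\int_\omega\frac{\varphi^2\,dy}{r^2(1+|\ln r|)^2}\le c\|\varphi\|^2_{H^1(\omega)},\qquad
\int_\omega\frac{|\varphi-\varphi(y^0)|^2\,dy}{r^4(1+|\ln r|)^2}\le c\|\varphi\|^2_{H^2(\omega)}.
\end{equation}

Let $(G,S)$ be either $(\omega,E)$ or $(\Omega_h,\Theta)$. Denote by $\sH=\sH(G,S)$ the least constant in
\[
\int_G\rho\varphi^2\le\sH\|\nabla\varphi\|_G^2,\qquad\varphi\in H^1_0(G;S).
\]
For compact $F\subset\overline G\setminus S$, let $\operatorname{cap}(F,S)$ be the infimum of $\|\nabla\varphi\|_G^2$ over Lipschitz $\varphi$ with $\varphi=0$ on $S$ and $\varphi\ge1$ on $F$. Maz'ya's criterion \cite{M} reads
\begin{equation}\label{mazya}
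\sH\asymp\sup_F\frac{1}{\operatorname{cap}(F,S)}\int_F\rho .
\end{equation}
The lower bound for $\sH$ is immediate. The upper bound, with the factor $16$, follows by testing the sets $\{|\varphi|\ge2^k\}$ with $\min\{1,(2^{1-k}|\varphi|-1)_+\}$ and summing over $k$.

Let $V$ be the unique minimizer of $\|\nabla V\|_G$ in $y+H^1_0(G;S)^2$. It is harmonic off $S$ and equals $y$ on $S$. Put
\begin{equation}\label{PR}
\sP=\frac{\|\nabla V\|_G^2}{|G|},\qquad
\sR=\frac1{\sP}\Big(1+\frac1{|G|}\int_G\rho\,|y-V|^2\Big).
\end{equation}
The number $\sP$ is an analogue of the trace of the classical polarization tensor \cite{PS}. Clearly $\sP\le2$, so $\sR\ge1/2$. Also $\sP>0$. Indeed, if $V$ were a constant $m$, then $H^1_0(G;S)$ would contain all Lipschitz functions vanishing near $\{y=m\}$, and logarithmic cut-offs would put $1$ into this space.

\begin{lemma}\label{membrane}
\emph{(i)} For all $v\in H^1_0(G;S)^2$ and $\alpha\in\RR$,
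\[
\|\nabla v\|_G^2+\int_G\rho|v|^2\le c(\sH+\sR)\|\nabla(v-\alpha y^\perp)\|_G^2 .
\]
\emph{(ii)} If $\int_\omega\rho\varphi^2\le c_0\|\varphi\|^2_{H^1(\omega)}$ for all $\varphi\in H^1(\omega)$, with $c_0$ fixed, then $\sH+\sR\asymp1/\sP$.
\end{lemma}

\begin{proof}
(i) Let $D=\|\nabla(v-\alpha y^\perp)\|_G$. If $\alpha\ne0$, the field $y+\alpha^{-1}v^\perp$ competes with $V$. Hence in all cases $|\alpha|\,\|\nabla V\|_G\le D$. The field $\tilde v=v-\alpha(y-V)^\perp$ belongs to $H^1_0(G;S)^2$ and satisfies $\|\nabla\tilde v\|_G\le2D$. Therefore
\[
\int_G\rho|v|^2\le8\sH D^2+2\alpha^2\int_G\rho|y-V|^2,\qquad\|\nabla v\|_G^2\le2D^2+4\alpha^2|G| .
\]
Since $\alpha^2\le D^2/(|G|\sP)$, the assertion follows.

(ii) The Poincar\'e constant of $G$ is bounded independently of $h$. If $\varphi\in H^1_0(G;S)$ has mean $m\ne0$, then $y(1-\varphi/m)$ competes with $V$, whence $m^2|G|\sP\le c\|\nabla\varphi\|_G^2$. Thus $\|\varphi\|^2_{H^1(G)}\le c\sP^{-1}\|\nabla\varphi\|_G^2$. The hypothesis, integrated in $z$ if $G=\Omega_h$, now gives $\sH\le c/\sP$. Projection onto the convex hull of $E$ preserves the constraint on $V$ and does not increase the Dirichlet integral, so $|y-V|\le\operatorname{diam}\omega$. Since $\int_\omega\rho\le c_0|\omega|$, we get $\sR\asymp1/\sP$.
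\end{proof}

The plane polarization has a geometric description. Set
\[
\gamma_k(m)=\inf\Big\{\int_{\RR^2}\big(|\nabla\varphi|^2+4^{-k}\varphi^2\big)dy:\ \varphi\text{ Lipschitz},\ \varphi\ge1\text{ on }E\cap A_k(m)\Big\}.
\]
By scaling and the classical comparison of plane capacities \cite{L,M}, $1/\gamma_k(m)$ is comparable with the logarithm in \eqref{wiener0}.

\begin{proposition}\label{wiener}
$\displaystyle\sP(\omega,E)\asymp\inf_{m\in\RR^2}\sum_{k\in\mathbb Z}4^k\gamma_k(m)$.
\end{proposition}

\begin{proof}
Let $A_k^*=\{2^{k-2}<|y-m|<2^{k+1}\}$. Take cut-offs $\eta_k$ supported in $A_k^*$, equal to $1$ on $A_k(m)$, with $|\nabla\eta_k|\le c2^{-k}$.

Fix $m$ and $n\in\mathbb Z$. Let $\varphi_k$, $0\le\varphi_k\le1$, be admissible for $\gamma_k(m)$, with $\varphi_k=0$ if $E\cap A_k(m)=\emptyset$. Let $\lambda$ be the maximum of the functions $\eta_k\varphi_k$, $k>n$, and of a standard cut-off of $\BB(m,2^n)$. Then $m+(y-m)\lambda$ competes with $V$, and
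\[
\sP\le c\,4^n+c\sum_{k>n}4^k\int_{\RR^2}\big(|\nabla\varphi_k|^2+4^{-k}\varphi_k^2\big)dy.
\]
Minimizing in $\varphi_k$ and letting $n\to-\infty$ gives the upper bound.

Conversely, there is a Lipschitz map $U$ on $\RR^2$ with $U=y$ on $E$ and $\|\nabla U\|^2_{\RR^2}\le c\sP$. After a projection, its values lie in the convex hull of $E$. Put $s=\sqrt\sP$. By Brouwer's theorem there is a point $m$ with $U_{\BB(m,s)}=m$. If $2^k\ge c_1s$ with $c_1$ large, \eqref{mean} gives
\[
|U_{A_k^*}-m|\le cs\sqrt{\ln(2^{k+2}/s)}\le2^{k-2}.
\]
For these $k$, the function $2^{2-k}\eta_k|U-U_{A_k^*}|$ is at least $1$ on $E\cap A_k(m)$. The Poincar\'e inequality in $A_k^*$ yields $4^k\gamma_k(m)\le c\|\nabla U\|^2_{A_k^*}$, so these terms sum to at most $c\sP$. The other terms sum to at most $cs^2$, because $\gamma_k(m)\le c$.
\end{proof}

The next lemma shows that a first-order Hardy inequality always implies the second-order one needed for the deflection. The use of maximal functions is suggested by the pointwise Hardy inequalities of \cite{Ha,KM}.

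\begin{lemma}\label{rellich}
If $w\in C^\infty(\overline\omega)$ vanishes where $\dist(y,E)<h$, then
\[
\int_\omega\rho\big(|\nabla w|^2+\delta^{-2}w^2\big)dy\le c\,\sH(\omega,E)\,\|\nabla^2w\|_\omega^2 .
\]
\end{lemma}

\begin{proof}
The first term is estimated by the definition of $\sH$. For the second it suffices to find a Lipschitz function $g$ with
\begin{equation}\label{major}
g=0\text{ on }E,\qquad|w|\le c\,\delta g,\qquad\|\nabla g\|_\omega\le c\|\nabla^2w\|_\omega .
\end{equation}
Extend $w$ to the plane, put $f=|\nabla^2w|$, and let $Mf$ be the Hardy--Littlewood maximal function. Take $0\le\eta\in C_c^\infty(\BB(0,2))$ equal to $1$ on $\BB(0,1)$, and define
\[
\Gamma(y,s)=\int_{\RR^2}\eta(\xi)\big(|\nabla w|+sf\big)(y+s\xi)\,d\xi,\qquad g_0(y)=\Gamma(y,\delta(y)).
\]
The disc $D=\BB(y,\delta(y))$ contains a zero of $w$. The embedding $W^{2,1}(D)\subset C(\overline D)$, valid in dimension two, together with the Poincar\'e inequality and scaling gives
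\[
|w(y)|\le c\int_D\big(\delta(y)^{-1}|\nabla w|+f\big)\le c\,\delta(y)g_0(y).
\]
To differentiate $\Gamma$, use $|\nabla|\nabla w||\le f$ in the first summand, and put the derivative on the kernel in the second. This gives
\[
|\nabla_{y,s}\Gamma|\le cs^{-2}\int_{\BB(y,2s)}f\le cMf(y).
\]
Since $\delta\ge h$ and $|\nabla\delta|\le1$, the function $g_0$ is Lipschitz and $|\nabla g_0|\le cMf$.

If $\dist(y,E)<h$, then $\delta(y)<2h$, and $\nabla w$ vanishes on a subset of $\BB(y,4h)$ of area at least $ch^2$. The Poincar\'e inequality in $L^1(\BB(y,4h))$ then shows that $g_0(y)\le chMf(y)$. Consequently
\[
g=g_0\min\{1,h^{-1}\dist(\cdot,E)\}
\]
satisfies $|\nabla g|\le cMf$. It differs from $g_0$ only where $w=0$. The maximal theorem in $L^2$ gives \eqref{major}.
\end{proof}

\subsection{A decomposition of displacements}

For a function $w(y)$ put
\[
\cK w=\big(-(z+h/2)\nabla w,\ w\big).
\]
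The longitudinal part of this Kirchhoff--Love field vanishes on $\Sigma_h^-$. Splitting a displacement into a Kirchhoff--Love field and a remainder is a known device, due in the form below to Griso \cite{G}; see also \cite{CGO}. Gluing local rigid motions is familiar from \cite{FJM}. We need, in addition, that the plane fields vanish near the thick points, with constants independent of $\Theta$.

\begin{lemma}\label{dec}
Let $u$ be Lipschitz and vanish on $\Theta$. There are $v\in C^\infty(\overline\omega)^2$, $w\in C^\infty(\overline\omega)$ and $\alpha\in\RR$ such that
\begin{equation}\label{split}
u=(v,0)+\cK w+Z,\qquad\|\nabla(v-\alpha y^\perp)\|+h\|\nabla^2w\|+N(Z)\le c\|\eps(u)\|.
\end{equation}
Moreover, $v$ and $w$ vanish in $\overline\omega\cap\BB(y,h)$ for every thick point $(y,z)$ of $\Theta$.
\end{lemma}

\begin{proof}
\emph{Local rigid motions.} Let $a$ run over a maximal $h$-separated subset of $\overline\omega$. Take a smooth partition of unity $\{\chi_a\}$ on $\overline\omega$ with $\operatorname{supp}\chi_a\subset\BB(a,2h)$ and $|\nabla^k\chi_a|\le ch^{-k}$, $k\le2$. Choose Lipschitz domains $\omega_a$, star-shaped with respect to discs of radius $h$, such that
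\[
\omega\cap\BB(a,6h)\subset\omega_a\subset\omega\cap\BB(a,ch).
\]
One takes a disc in the interior and the part of $\omega$ in a coordinate rectangle near $\partial\omega$. Put $G_a=\omega_a\times I_h$ and $\nu_a=\|\eps(u)\|_{G_a}$, so that $\sum\nu_a^2\le c\|\eps(u)\|^2$.

In a domain star-shaped with respect to a ball, the Korn constant modulo rigid motions \cite{KO} and the scaled Poincar\'e constant depend only on the ratio of the diameter to the radius of the ball. Hence there are rigid motions $\mathbf r_a$ with
\begin{equation}\label{local}
N(u-\mathbf r_a;G_a)\le c\nu_a .
\end{equation}

\emph{Thick points.} Suppose that $x=(y,z)$ is thick and $|y-a|\le3h$. We claim that \eqref{local} also holds with $\mathbf r_a=0$. Let $\mu$ be the maximum of $|\mathbf r_a|$ in the ball $\mathcal B=\{|x'-x|\le h\}$. Since $N(\mathbf r_a;G_a)^2\le ch\mu^2$, it suffices to prove $h\mu^2\le c\nu_a^2$, and we may assume $\mu>0$.

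Let $0<\tau\le1/16$ and $F_\tau=\{x'\in\mathcal B:|\mathbf r_a(x')|\le\tau\mu\}$. If $F_\tau$ contains a point $x^0$, the rotation vector $q$ of $\mathbf r_a$ satisfies $\mu\le\tau\mu+2h|q|$, so $|q|\ge\mu/(4h)$. Also $|q\times(x'-x^0)|\le2\tau\mu$ on $F_\tau$. Thus $F_\tau$ lies within distance $8\tau h$ of a line. A logarithmic cut-off around this line, localized to the doubled ball, gives a Lipschitz function $\varphi_\tau\ge0$ with $\varphi_\tau=1$ on $F_\tau$ and $N(\varphi_\tau)^2\le ch/|\ln\tau|$.

Let $\eta(y)$ be a standard cut-off equal to $1$ on $\overline\BB(a,4h)$ and supported in $\BB(a,6h)$. Since $u=0$ on $\Theta$, the function $\varphi_\tau+\eta|u-\mathbf r_a|/(\tau\mu)$ is at least $1$ on $\Theta\cap\mathcal B$. By \eqref{thick} and \eqref{local},
\[
\kappa h\le\frac{ch}{|\ln\tau|}+\frac{c\nu_a^2}{\tau^2\mu^2}.
\]
A small $\tau$, depending only on $\kappa$ and $\omega$, proves the claim. From now on $\mathbf r_a=0$ for all such $a$.

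\emph{Gluing.} Write $\mathbf r_a=(v_a,0)+\cK\ell_a$, where $v_a$ is a plane rigid motion and $\ell_a(y)$ is affine. Set
\[
v=\sum\chi_av_a,\qquad w=\sum\chi_a\ell_a .
\]
These functions vanish where required. For a point $b$ of the net, let $C_b=(\omega\cap\BB(b,h))\times I_h$ and $\tilde\nu_b=\sum_{|a-b|<3h}\nu_a$. If $|a-b|<3h$, then $C_b\subset G_a\cap G_b$. Since $C_b$ contains a ball of radius $ch$, \eqref{local} and the equivalence of norms on affine maps give
\[
|\mathbf r_a-\mathbf r_b|+h|\nabla(\mathbf r_a-\mathbf r_b)|\le ch^{-1/2}\tilde\nu_b\quad\text{in }C_b.
\]
We have $w-\ell_b=\sum\chi_a(\ell_a-\ell_b)$, and similarly for $v-v_b$. Therefore
\[
|\nabla^k(w-\ell_b)|+|\nabla^k(v-v_b)|\le ch^{-k-1/2}\tilde\nu_b\quad\text{in }C_b,\qquad k=0,1,2.
\]
Now $Z=(u-\mathbf r_b)-(v-v_b,0)-\cK(w-\ell_b)$ and $|C_b|\le ch^3$, so
\[
\|\eps(v)\|_{C_b}+h\|\nabla^2w\|_{C_b}+N(Z;C_b)\le c\tilde\nu_b .
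\]
The sets $C_b$ cover $\Omega_h$. We square, sum over $b$, and obtain $\alpha$ from the plane Korn inequality in $\omega$.
\end{proof}

\subsection{The Korn constant of a thick support}

\begin{theorem}\label{main}
Let $\Theta$ be thick, let $\rho\ge0$ be any bounded weight, and let $0\le\sigma\le c_0\rho\delta^{-2}$. Then
\begin{equation}\label{formula}
K^2\asymp h^2\|\rho\|_\infty+\sH(\omega,E)+\sR(\omega,E),
\end{equation}
with constants depending only on $\omega$, $\kappa$ and $c_0$. For $\rho=\sigma=1$ one has $K^{-2}\asymp\sP(\omega,E)$, and \eqref{wiener0} holds.
\end{theorem}

\begin{proof}
We prove the lower bounds for any support and both choices of $(G,S)$, using $H^1_0(\omega;E)\subset H^1_0(\Omega_h;\Theta)$ and $|\eps(u)|\le|\nabla u|$.

Insert into \eqref{korn} the fields $\eta\cos(nz)e_3$ and $\eta\cos(nz)e_1$, where $\eta\in C_c^\infty(\Omega_h)$, and let $n\to\infty$. The first gives $K\ge1$. The second gives $h^2\int\rho\eta^2\le K^2\|\eta\|^2$, that is, $h^2\|\rho\|_\infty\le K^2$. The fields $\varphi e_1$ give $\sH\le K^2$. The field $((y-V)^\perp,0)$ gives
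\[
\|\nabla_y(y-V)\|_G^2+\int_G\rho|y-V|^2\le K^2\|\nabla V\|_G^2 .
\]
Since $|G|\le\|\nabla_y(y-V)\|_G^2+\|\nabla V\|_G^2$, we obtain $\sR\le K^2+1\le2K^2$.

For the upper bound we may take $u$ Lipschitz and use \eqref{split}. The fields $v$ and $w$ vanish where $\dist(y,E)<h$. Lemmas \ref{membrane}(i) and \ref{rellich}, integrated in $z$, yield
\begin{align*}
|||(v,0)|||^2&\le c(\sH+\sR)\|\nabla(v-\alpha y^\perp)\|^2,\\
|||\cK w|||^2&\le h^2\|\nabla^2w\|^2+h^2\int_{\Omega_h}\big(3\rho|\nabla w|^2+\sigma w^2\big)dx\le c(1+\sH)h^2\|\nabla^2w\|^2 .
\end{align*}
Since $h^2\sigma\le c_0\rho$, we also have
\begin{equation}\label{Z}
|||Z|||^2\le c(1+h^2\|\rho\|_\infty)N(Z)^2 .
\end{equation}
Together with \eqref{split} and $\sR\ge1/2$, this proves \eqref{formula}. The last assertion follows from Lemma \ref{membrane}(ii) and Proposition \ref{wiener}, because $\delta\le c$.
\end{proof}

\begin{remark}
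If a thick support contains $\upsilon_h$, then $V=y$ and $\sR=1/2$. Thus, whatever the other support areas are, inequality \eqref{korn} with $\sigma=\rho\delta^{-2}$ holds uniformly \emph{if and only if}
\[
\rho\le ch^{-2}\qquad\text{and}\qquad\int_F\rho\,dy\le c\operatorname{cap}(F,E)\quad\text{for all compact }F\subset\overline\omega\setminus E .
\]
The weights of \cite[Theorem 2]{BCN} are one admissible pair. Indeed, they satisfy $\sigma\le c\rho\delta^{-2}$ and $\rho\le c(s_h^{-2}+\mathbf S_{h1}^2)$, so $\sH\le c$ by \eqref{hardy} and the boundary Hardy inequality.
\end{remark}

\subsection{A traction-free edge with few or many support areas}

Let $\Theta$ be a union of closed discs with distinct centres,
\begin{equation}\label{discs}
\Theta=\bigcup_{j=1}^J\overline\BB(y^j,t)\times\{-h/2\}\subset\Sigma_h^- .
\end{equation}

\begin{corollary}\label{many}
Let $t=\beta h$ with $\beta>0$ fixed. The centres may depend on $h$.

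\emph{(i)} Let $J\ge1$ be fixed and $d=h+\max_{j,k}|y^j-y^k|$. For $\rho=\mathbf S_{h1}^2$, $\sigma=\mathbf S_{h2}^2$, and also for $\rho=\sigma=1$,
\[
K^2\asymp d^{-2}\ln(2d/h).
\]
In particular, $K\asymp h^{-1}$ for one disc, and $K\asymp|\ln h|^{1/2}$ for $J\ge2$ fixed centres.

\emph{(ii)} Let $\rho=\sigma=1$. For all $J$ and all positions of the centres, $K^2\ge c(1+|\ln h|/J)$. The reverse inequality holds if $J\ge2$ and the discs $\BB(y^j,s)$ are disjoint and lie in $\omega$, for some $s\ge t$ with $Js^2\ge c_1$, where $c_1>0$ is fixed.
\end{corollary}

\begin{proof}
The weights in (i) satisfy $h^2\rho\le1$ and $\sigma\le c\rho\delta^{-2}$. Since $\mathbf S_{hq}\le c\,\mathbf S_{0q}$, Lemma \ref{membrane}(ii) applies by \eqref{hardy}. So $K^2\asymp1/\sP(\omega,E)$ in all cases.

Let $\lambda_j=\min\{1,(\ln(2\beta d/r_j))_+/\ln(2d/h)\}$. The competitor $y^1+(y-y^1)\max_j\lambda_j$ gives
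\begin{equation}\label{Pup}
\sP\le cJd^2/\ln(2d/h),
\end{equation}
with $c$ independent of $J$. The same computation with $1+\operatorname{diam}\omega$ in place of $d$ gives $\sP\le cJ/|\ln h|$. This proves the lower bounds for $K$.

Since $V=y$ on the discs, $\sP\ge ch^2$ and $V_{\BB(y^j,t)}=y^j$. Extending $V$ and using \eqref{mean} up to the scale $d$, we get $|y^j-y^k|^2\le c\ln(2d/h)\sP$. This completes (i).

In (ii) put $m=V_\omega$. By \eqref{mean} in each $\BB(y^j,s)$ and the Poincar\'e inequality in $\omega$,
\[
\sum_j|y^j-m|^2\le2\sum_j\big(|y^j-V_{\BB(y^j,s)}|^2+|V_{\BB(y^j,s)}-m|^2\big)\le c(|\ln h|+s^{-2})\sP .
\]
The moment of inertia of $\bigcup\BB(y^j,s)$ about $m$ is at least that of a disc of the same area centred at $m$. Hence the left-hand side is at least $J(J-1)s^2/2\ge c_1J/4$. It follows that $1/\sP\le c(1+|\ln h|/J)$.
\end{proof}

\subsection{Arbitrary supports on one base}

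A support that is not thick may fail to restrain the slope of the plate. To measure this effect, consider the scalar pairs $w\in C^\infty(\overline\omega)$, $\psi\in\operatorname{Lip}(\overline{\Omega_h})$ such that
\begin{equation}\label{pairs}
w+\psi=0\text{ on }\Theta,\qquad\nabla w=0\text{ on }\Theta\setminus\Sigma_h^- .
\end{equation}
Let $\sB$ be the least constant for which all these pairs satisfy
\begin{equation}\label{B}
h^2\int_{\Omega_h}\big(\rho|\nabla w|^2+\sigma|w+\psi|^2\big)dx\le\sB\,\cE,\qquad\cE=h^2\|\nabla^2w\|^2+N(\psi)^2 .
\end{equation}

\begin{theorem}\label{base}
Suppose that the points of $\Theta\setminus\Sigma_h^-$, if any, are thick. No condition is imposed on $\Theta\cap\Sigma_h^-$. Then, for all bounded weights $\rho,\sigma\ge0$,
\begin{equation}\label{formula2}
K^2\asymp h^2\|\rho\|_\infty+\sH(\Omega_h,\Theta)+\sR(\Omega_h,\Theta)+\sB,
\end{equation}
with constants depending only on $\omega$ and $\kappa$.
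\end{theorem}

\begin{proof}
Conditions \eqref{pairs} say exactly that $u^{\rm b}=\cK w+\psi e_3$ vanishes on $\Theta$. The strains of the two summands occupy different matrix entries, so $\|\eps(u^{\rm b})\|^2\le\cE$. The left-hand side of \eqref{B} is a part of $|||u^{\rm b}|||^2$. Hence $\sB\le K^2$. The other lower bounds were proved in Theorem \ref{main}.

For the upper bound, rewrite \eqref{split} as
\[
u=(U,0)+u^{\rm b},\qquad U=v+Z',\qquad u^{\rm b}=\cK w+Z_3e_3 .
\]
The field $(z+h/2)\nabla w$ vanishes on $\Sigma_h^-$ and at all thick points. Therefore $U$ and $u^{\rm b}$ vanish on $\Theta$ separately. Lemma \ref{membrane}(i) in $\Omega_h$ and \eqref{B} with $\psi=Z_3$ give
\begin{align*}
|||(U,0)|||^2&\le c(\sH+\sR)\|\nabla(U-\alpha y^\perp)\|^2+h^2\|\rho\|_\infty\|\partial_zZ'\|^2,\\
|||u^{\rm b}|||^2&\le c(1+\sB+h^2\|\rho\|_\infty)\,\cE .
\end{align*}
The estimate in \eqref{split} concludes the proof.
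\end{proof}

For supports of size $h$, two discs give the same order of $K$ as three. For smaller supports this ceases to be true.

\begin{corollary}\label{tiny}
Let the centres $y^j\in\omega$ in \eqref{discs} be fixed and $\rho=\sigma=1$. Uniformly in $0<t\le h$,
\[
K^2\asymp\begin{cases}
h/t^3,&J=1,\\
|\ln h|+(h/t)^3,&J\ge2,\text{ collinear centres},\\
|\ln h|+h/t,&\text{non-collinear centres}.
\end{cases}
\]
\end{corollary}

\begin{proof}
By Theorem \ref{base} and Lemma \ref{membrane}(ii), $K^2\asymp1/\sP+\sB$, where $\sP=\sP(\Omega_h,\Theta)$. Let $C_j=\BB(y^j,h)\times I_h$. The trace embedding $H^1(C_j)\subset L^4(\partial C_j)$ and scaling show that
\begin{equation}\label{trace}
t\,\ell(y^j)^2+t^3|\nabla\ell|^2\le cN(\varphi;C_j)^2
\end{equation}
whenever $\varphi$ coincides with an affine function $\ell(y)$ on the $j$th disc. Indeed, the left-hand side is comparable with the squared $L^4$-norm of $\ell$ on that disc.

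Applied to the components of $V-V_{C_j}$, this gives $t|y^j-V_{C_j}|^2+t^3\le ch\sP$. By \eqref{mean} for the $z$-average of $V$, we have $|V_{C_j}-V_{C_k}|^2\le c|\ln h|\sP$. These are the upper bounds in
\begin{equation}\label{Ptiny}
1/\sP\asymp h/t^3\quad(J=1),\qquad1/\sP\asymp|\ln h|+h/t\quad(J\ge2).
\end{equation}
The lower bounds follow from the competitor in \eqref{Pup} with $\beta=1$ and from $y^1+(y-y^1)\chi$. Here $\chi(x)$ is a cut-off equal to $1$ on $\Theta$, supported within distance $2t$ of the centres of the discs, with $|\nabla\chi|\le c/t$.

Now take a pair \eqref{pairs}. Let $\ell$ and $\ell_j$ be the affine functions having the same mean value and mean gradient as $w$ over $\omega$ and $\BB(y^j,h)$, respectively. By the Poincar\'e inequality,
\[
h^3\|w-\ell\|^2_{H^2(\omega)}+N(w-\ell_j;C_j)^2\le c\cE .
\]
The function $\psi+w-\ell_j$ equals $-\ell_j$ on the $j$th disc, so \eqref{trace} gives $t\ell_j(y^j)^2+t^3|\nabla\ell_j|^2\le c\cE$. We pass from $\ell_j$ to $\ell$ by means of $H^2(\omega)\subset L^\infty(\omega)$ and of \eqref{mean} for $\nabla w$:
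\begin{equation}\label{ell}
h^3\ell(y^j)^2\le c(1+h^3/t)\cE,\qquad h^3|\nabla\ell|^2\le c(|\ln h|+h^3/t^3)\cE .
\end{equation}
Thus always $\sB\le c(|\ln h|+h^3/t^3)$. For non-collinear centres the values $\ell(y^j)$ determine $\ell$, so $\sB\le c(1+h^3/t)$. For collinear centres, take a nonzero affine $w$ vanishing at all of them and $\psi=-\chi w$. Then $\cE\le ct^3$, whence $\sB\ge ch^3/t^3$. Together with \eqref{Ptiny} this proves the assertion.
\end{proof}

\begin{remark}\label{both}
The hypothesis of Theorem \ref{base} cannot be omitted. Take $\rho=\sigma=1$ and two discs of radius $t=h^2$, centred at $x^1=(y^1,-h/2)$ and $x^2=(y^2,h/2)$ with fixed $y^1\ne y^2$. Relation \eqref{Ptiny} and the first estimate in \eqref{ell} remain valid. Since $\nabla w=0$ on the upper disc, \eqref{mean} gives $h^3|\nabla\ell|^2\le c|\ln h|\cE$. So the right-hand side of \eqref{formula2} is $O(h^{-1})$. However, the field $u=(1-\chi)(x^2-x^1)\times(x-x^1)$ has $\|\eps(u)\|^2\le ct^3$ and $|||u|||^2\ge ch^3$. Hence $K^2\ge ch^{-3}$.
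\end{remark}

\section{The fundamental solutions and the limit of the Korn constant}\label{s3}

We return to the setting of \cite[Theorem 4]{BCN}. The support is \eqref{discs} with $t=\beta h$ and $J\ge2$ fixed centres in $\omega$, and $\rho=\mathbf S_{h1}^2$, $\sigma=\mathbf S_{h2}^2$. Put $L=|\ln h|$ and $\zeta=z/h$.

\subsection{Two singular solutions}

For $q\in\RR^2$ and $r=|y|$, consider the Kelvin solution and the biharmonic dipole
\[
\Phi_q=\frac1{4\pi}\Big(-3q\ln r+\frac{(q\cdot y)y}{r^2}\Big),\qquad\Psi_q=(q\cdot y)\ln r .
\]
They satisfy $-\dv\eps(\Phi_q)=q\boldsymbol\delta$ and $\Delta^2\Psi_q=4\pi q\cdot\nabla\boldsymbol\delta$, where $\boldsymbol\delta$ is the Dirac mass. Green's formula for $\Phi_q$ and the identity $|\nabla^2\Psi_q|^2=2|q|^2r^{-2}$ give
\begin{equation}\label{energies}
\int_{s<r<s'}|\eps(\Phi_q)|^2dy=\frac3{4\pi}|q|^2\ln\frac{s'}s,\qquad\int_{s<r<s'}|\nabla^2\Psi_q|^2dy=4\pi|q|^2\ln\frac{s'}s .
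\end{equation}

Let $\Phi_q^j$ and $\Psi_q^j$ be the translates to $y^j$. Fix cut-offs $\chi_j\in C_c^\infty(\omega)$ with disjoint supports, equal to $1$ near $y^j$. The distributions $-\dv(\chi_j\eps(\Phi_q^j))$ and $\dv\dv(\chi_j\nabla^2\Psi_q^j)$ differ from the translated point sources by smooth functions of size $O(|q|)$. They annihilate every plane rigid motion $f_0$ and every affine function $\ell$, respectively. Hence, for smooth $f$ and $W$ vanishing near $y^j$,
\begin{equation}\label{dual}
\begin{split}
\int_\omega\chi_j\,\eps(\Phi_q^j):\eps(f)\,dy&=-q\cdot f_0(y^j)+O\big(|q|\,\|f-f_0\|_\omega\big),\\
\int_\omega\chi_j\,\nabla^2\Psi_q^j:\nabla^2W\,dy&=4\pi q\cdot\nabla\ell+O\big(|q|\,\|W-\ell\|_\omega\big).
\end{split}
\end{equation}

\subsection{The exact coefficient of the logarithm}

Let $\mathcal R$ be the space of pairs $(f_0,\ell)$, where $f_0$ is a plane rigid motion and $\ell$ is an affine function vanishing at all the centres. Its dimension is four for collinear centres and three otherwise. On $\mathcal R$ define
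\begin{align*}
\cQ&=\frac{4\pi}3\sum_{j=1}^J|f_0(y^j)|^2+\frac{\pi J}3|\nabla\ell|^2,\\
\cM_h&=\int_\omega\Big[|\nabla f_0|^2+\mathbf S_{h1}^2\Big(|f_0|^2+\frac{25}{12}|\nabla\ell|^2\Big)+\mathbf S_{h2}^2\,\ell^2\Big]dy .
\end{align*}
The form $\cQ$ is positive definite because $J\ge2$. The form $\cM_0$ is finite, and $\cM_h\to\cM_0$ by dominated convergence.

\begin{theorem}\label{limit}
For every $\beta>0$,
\[
\lim_{h\to+0}\frac{K^2}{|\ln h|}=\Lambda:=\max_{\mathcal R\setminus\{0\}}\frac{\cM_0}{\cQ}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $u$ be Lipschitz, vanish on $\Theta$, and satisfy $\|\eps(u)\|^2=h$. In \eqref{split} put $W=hw$ and $f=v-\frac12\nabla W$, so that
\[
u=(f-\zeta\nabla W,\ W/h)+Z,\qquad N(Z)^2\le ch .
\]
The functions $f$ and $W$ vanish in the discs $\BB(y^j,h)$. By \eqref{split} and the Poincar\'e inequality, there are a rigid motion $f_0$ and an affine function $\ell$ with
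\begin{equation}\label{close}
\|f-f_0\|_{H^1(\omega)}+\|W-\ell\|_{H^2(\omega)}\le c .
\end{equation}
Since $W(y^j)=0$, the values $\ell(y^j)$ are bounded. Subtracting from $\ell$ the affine function of least norm with these values, we may assume that $(f_0,\ell)\in\mathcal R$.

The field $u^0=(f_0-\zeta\nabla\ell,\ell/h)$ has $|||u^0|||^2=h\cM_h$. By \eqref{close}, \eqref{hardy} and \eqref{Z}, $|||u-u^0|||^2\le ch$. Therefore
\begin{equation}\label{up}
h^{-1/2}|||u|||\le\cM_h^{1/2}+c\le(\Lambda+o(1))^{1/2}\cQ^{1/2}+c,
\end{equation}
uniformly in $u$.

To bound $\cQ$, let $X_s(y)$ be a smooth cut-off which vanishes for $\min_jr_j\le s$, equals $1$ for $\min_jr_j\ge2s$, and satisfies $|\nabla^kX_s|\le cs^{-k}$, $k\le2$. With $q_j=-\frac{4\pi}3f_0(y^j)$, introduce the symmetric $2\times2$ tensor field
\[
T=X_{h/2}\sum_j\chi_j\big(\eps(\Phi^j_{q_j})-\zeta\nabla^2\Psi^j_{\nabla\ell}\big).
\]
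By \eqref{energies}, $\|T\|^2\le h\cQ(L+c)$. Also $|\dv_yT|\le c\cQ^{1/2}r_j^{-2}$ on the support of $\chi_j$, so $\|\dv_yT\|^2\le c\cQ/h$. Since $\|Z\|^2\le ch^3$, integration by parts in $y$ gives
\[
\Big|\int_{\Omega_h}T:\nabla_yZ'\,dx\Big|\le ch\cQ^{1/2}.
\]
In the terms with $f$ and $W$ the factor $X_{h/2}$ may be dropped. The means of $\zeta$ and $\zeta^2$ are $0$ and $1/12$, so \eqref{dual} and \eqref{close} yield
\[
\int_{\Omega_h}T:\nabla_yu'\,dx=h\big(\cQ+O(\cQ^{1/2})\big).
\]
As $T$ is symmetric, the left-hand side is at most $\|T\|\,\|\eps(u)\|\le h\cQ^{1/2}(L+c)^{1/2}$. Thus $\cQ^{1/2}\le L^{1/2}+c$, and \eqref{up} gives $\limsup K^2/L\le\Lambda$.

\emph{Lower bound.} Fix a maximizing pair $(f_0,\ell)$ and set
\[
f=X_t\Big(f_0-\frac{4\pi}{3L}\sum_j\chi_j\Phi^j_{f_0(y^j)}\Big),\qquad
W=X_t\Big(\ell+\frac1L\sum_j\chi_j\Psi^j_{\nabla\ell}\Big).
\]
The field $u=(f-\zeta\nabla W,W/h)$ vanishes on $\Theta$. In the annuli $t\le r_j\le2t$, the leading terms in each bracket cancel. The derivatives of order $k\le2$ of the two brackets are there $O(h^{-k}L^{-1})$ and $O(h^{1-k}L^{-1})$, respectively. Hence \eqref{energies} gives
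\[
h^{-1}\|\eps(u)\|^2=\|\eps(f)\|_\omega^2+\frac1{12}\|\nabla^2W\|_\omega^2=\frac{\cQ}L+O(L^{-2}).
\]
Away from the centres, $f\to f_0$ and $W\to\ell$ pointwise together with their derivatives. By Fatou's lemma, $\liminf h^{-1}|||u|||^2\ge\cM_0$. Consequently $\liminf K^2/L\ge\Lambda$.
\end{proof}

\end{document}
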